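# Chiral-glass transition with one-step replica symmetry breaking in a nearest-neighbor Heisenberg model on the cubic lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct isotropic Heisenberg spin glasses on the simple cubic lattice, with independent nearest-neighbor couplings whose distribution is periodic in space, and prove that they have a chiral-glass transition at finite temperature. Spin correlations decay exponentially on both sides of the transition. In the ordered phase the chiral overlaps follow one-step replica symmetry breaking to any prescribed accuracy, uniformly in the volume. In particular, the chiral-overlap distribution has a central peak and two side peaks, the chiral Binder ratio has a negative dip, and the phase is not self-averaging.

---

The exchange in many spin-glass (SG) materials is nearly isotropic, yet the ordering of the isotropic three-dimensional (3D) Heisenberg SG is still disputed. Kawamura proposed that the chirality freezes while the spins stay disordered [1]. Hukushima and Kawamura simulated the Gaussian model and reported such a chiral-glass transition [2]. They also found a central peak in the chiral-overlap distribution, a negative Binder ratio and a lack of self-averaging. They read these as signs of one-step replica symmetry breaking (RSB).

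Larger simulations have not settled the matter. Some favor a common transition for spin and chirality [3], while others find the chiral transition at a slightly higher temperature [4].

On the rigorous side, SG order has recently been proved on the Migdal–Kadanoff lattice [5]. RSB has been proved for long-range Ising chains, without determining the overlap distribution [6], and for local overlaps as the dimension tends to infinity [7]. RSB phases of a short-range vector model have been obtained by the replica method in the limit of infinitely many spin components [8]. None of these works proves RSB for short-range interactions at fixed dimension and a fixed number of components.

In this Letter we prove that the equilibrium features listed above all occur in a 3D Heisenberg model. The lattice, the Hamiltonian and the observables are those of Ref. [2]. The bond distribution is different: it is designed for the purpose and has a large unit cell. We do not decide what happens for identically distributed Gaussian bonds.

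Consider unit vectors $\mathbf S_i\in\mathbb R^3$ on a periodic simple cubic lattice of $N$ sites, with

$$\mathcal H=-\sum_{\langle ij\rangle}J_{ij}\,\mathbf S_i\cdot\mathbf S_j .\tag{1}$$

The local chirality and the chiral overlap of two replicas are

$$\chi_{i\mu}=\mathbf S_{i+\hat e_\mu}\cdot(\mathbf S_i\times\mathbf S_{i-\hat e_\mu}),\qquad q_\chi=\frac1{3N}\sum_{i,\mu}\chi^{(1)}_{i\mu}\chi^{(2)}_{i\mu}.$$

Write $\langle\cdot\rangle$ for the thermal average, $[\cdot]$ for the bond average, and $\mathbb E=[\langle\cdot\rangle]$, with associated probability $\mathbb P$. The Binder ratio and the $G$ parameter are

$$g_{\rm CG}=\frac12\Big(3-\frac{[\langle q_\chi^4\rangle]}{[\langle q_\chi^2\rangle]^2}\Big),\qquad G=\frac{[\langle q_\chi^2\rangle^2]-[\langle q_\chi^2\rangle]^2}{[\langle q_\chi^4\rangle]-[\langle q_\chi^2\rangle]^2}.$$

The *one-step array* with parameter $m\in(0,1]$ is the overlap array of mean-field one-step RSB [9], with signs included. Replicas are sorted into classes one at a time. Replica $k+1$ joins a given class of size $r$ with probability $(r-m)/k$, and otherwise starts a new class. Each replica also receives an independent fair sign. The entry for two replicas is the product of their signs if they share a class, and zero otherwise.

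**Theorem.** *Let $0<\varepsilon<1/30$. There are an integer $b$, numbers $q_*,A_0>0$, and a bond distribution of period $b$ with the following properties. The $J_{ij}$ are independent, and each is either a constant, possibly zero, or a centered truncated Gaussian. For $N=(bL)^3$, with $L$ any sufficiently large power of two, and for all temperatures $T\in[\varepsilon,1/\varepsilon]$:*

*(i) In every sample, $|\langle\mathbf S_i\cdot\mathbf S_j\rangle|\le A_0e^{-|i-j|/b}$.*

*(ii) If $T\ge30$, then $[\,|\langle\chi_{i\mu}\chi_{j\nu}\rangle|\,]\le A_0e^{-|i-j|/b}$.*

*(iii) There is a function $\tau\in\{0,\pm1\}$ of two replicas with $\mathbb E|q_\chi/q_*-\tau|^4\le\varepsilon$. For up to $1/\varepsilon$ replicas, the law of the array of $\tau$'s is within $\varepsilon$, in total variation, of the one-step array with $m=\min(T,1)$.*

We first design the bonds so that the chiralities form a perturbed lattice of random energy models (REMs) [10], of the kind studied in one dimension in Ref. [11]. We then show, by a Peierls argument for the overlap, that two replicas agree either almost everywhere or almost nowhere.

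The simulation of one spin model by another follows the idea of Ref. [12], and the realization of spin flips by permutations of auxiliary sites follows Ref. [13]. We also use the known fact that chirality can propagate farther than spin along a ladder [14].

Let $n$ be a large integer and let $\Lambda=(\mathbb Z/L\mathbb Z)^3$, with $L\ge n$. Constants $C,c>0$ depend only on $\varepsilon$. The symbol $o(\cdot)$ refers to $n\to\infty$, uniformly in $L$ and $T$. *Negligible* means $O(e^{-cn^2})$.

For every edge $e$ of $\Lambda$ and every $\alpha\in\{\pm1\}^{2n}$, taken up to an overall sign, let $g_{e,\alpha}$ be an independent standard Gaussian conditioned on $|g_{e,\alpha}|\le2\sqrt n$. Put

$$\gamma^2=\tfrac23\,n\ln2,\qquad V=\gamma^2/T^2,\qquad X_e(s,s')=\sqrt V\,g_{e,\pm(s,s')}\quad(s,s'\in\{\pm1\}^n).$$

The model is assembled from four parts, with strengths $K_1,\dots,K_4$.

*Frames.* Two spins $\mathbf y,\mathbf y'$ are held orthogonal by two extra spins $\mathbf w_\pm$ with energies $-K_3\mathbf w_\pm\cdot(\mathbf y\pm\mathbf y')$. A frame with $r$ slots consists of spins $\mathbf u,\mathbf v,\mathbf c_1,\dots,\mathbf c_r$, with this device on the pairs $(\mathbf u,\mathbf v)$, $(\mathbf u,\mathbf c_i)$ and $(\mathbf v,\mathbf c_i)$. Its $i$th slot is the triple $(\mathbf u,\mathbf v,\mathbf c_i)$. Each site of $\Lambda$ carries a frame with $n$ slots, called a *cell*. Each edge carries a frame with $2n$ slots.

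*Tubes.* The $2n$ slots on the edge $xy$ are matched with the slots of the cells $x$ and $y$. Matched slots are joined by a chain of $\ell=K_1^2$ one-slot frames, where $K_1$ is an integer. Consecutive slots interact with energy $-K_1(\mathbf u\cdot\mathbf u'+\mathbf v\cdot\mathbf v'+\mathbf c\cdot\mathbf c')$.

*Detectors.* For each $\alpha$, normalized by $\alpha_1=1$, a spin $\mathbf t_\alpha$ is attached to the frame on $e$ with energy

$$-K_2\,\mathbf t_\alpha\cdot\Big(\sum_{i=1}^{2n}\alpha_i\mathbf c_i-(2n-1)\mathbf c_1\Big)-\frac\gamma2\,g_{e,\alpha}\,\mathbf t_\alpha\cdot\mathbf c_1 .$$

The last term is treated as a separate bond. These are the only random bonds.

*Wires.* Replace each spin by a ferromagnetic tree, so that all degrees are at most six. Use identical trees for $\mathbf w_+$ and $\mathbf w_-$, and identical trees for all $\mathbf t_\alpha$. Attach the two bonds from a spin to a pair $\mathbf w_\pm$ at the same vertex. Attach the bonds from $\mathbf c_i$ to the detectors at the leaves of a complete binary subtree indexed by $(\alpha_2,\dots,\alpha_{2n})$.

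Draw this graph periodically in $\mathbb Z^3$ with disjoint paths, and dilate the drawing by a large even factor. Each path then crosses an otherwise empty cube, in which detours bring all paths to a common length. All lattice bonds on paths have strength $K_4$, except that one middle bond on the path of each original coupling carries that coupling. This bond is placed alike on paths of the same type. All other lattice bonds are zero.

Finally, for each slot of each cell, lead three extra branches from the trees of $\mathbf u,\mathbf v,\mathbf c_i$ to three consecutive collinear sites. The outer two branches arrive along the line and the middle one from the side. Call these sites a *readout*. No other three consecutive collinear sites meet three different trees.

Let $b$ be the period and $q_*=n/3b^3$. Let $S_x$ denote all the spins in the trees of the cell $x$. Let $\sigma_x\in\{\pm1\}^n$ list the signs of the chiralities $\mathbf u\cdot(\mathbf v\times\mathbf c_i)$ at its readouts.

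**Lemma 1.** *The strengths can be chosen so that $S=(S_x)$ has density*

$$\rho(S)=e^{H(S)}/Z,\qquad H=\sum_{e=xy}W_e(g_e;S_x,S_y),$$

*with respect to a product probability measure $\lambda^{\otimes\Lambda}$, and the following hold with $\eta=e^{-n^2}$.*

*(a) The model is invariant under $O(3)$ and, in law, under translations. $W_e$ is convex in $g_e$. Any one component of $\sigma_x$ can be reversed by a $\lambda$-preserving involution of $S_x$ which, combined with permutations of the entries of $g_e$ for $e\ni x$, leaves every $W_e$ unchanged. We call these maps gauge transformations.*

*(b) There are probability vectors $P_e(\cdot|S_x)$ and $P'_e(\cdot|S_y)$ such that*

$$W_e=\ln\sum_{s,s'}P_e(s|S_x)P'_e(s'|S_y)\,e^{X_e(s,s')}+r_e ,$$

*where $r_e$ and its gradient and Hessian in $g_e$ have norm at most $\eta$.*

*(c) Outside a set of "bad" values of $S_x$, of $\lambda$-measure at most $\eta$, each of the six vectors belonging to $x$ gives mass at least $1-\eta$ to $\sigma_x$.*

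*(d) For large $L$, $\ \mathbb E\big|q_\chi/q_*-L^{-3}\sum_x\sigma^{(1)}_x\cdot\sigma^{(2)}_x/n\big|^4\le1/n$.*

*Proof.* Integrating out the tubes, frame and detectors on $e$ gives $e^{W_e}$, up to factors specified below. Since $g_e$ enters the energy linearly, $W_e$ is convex.

For the gauge transformation, reverse $\mathbf c_i$ in the cell, along its six tubes, and in the matching slots of the edge frames. Exchange the pairs $\mathbf w_\pm$ attached to reversed spins. If slot $j\ne1$ of an edge frame is reversed, relabel $\mathbf t_\alpha$ and $g_{e,\alpha}$ by reversing $\alpha_j$. If $j=1$, relabel them by reversing all of $\alpha_2,\dots,\alpha_{2n}$, and reverse every $\mathbf t_\alpha$. The energy is unchanged, and the wiring rules extend these permutations to the trees. This proves (a).

Choose $K_1,K_2,K_3,K_4$ successively, each large in terms of the previous ones. As $K_4\to\infty$, every tree becomes a single spin. As $K_3\to\infty$, the orthogonality constraints become exact, because $|\mathbf y+\mathbf y'|+|\mathbf y-\mathbf y'|$ is maximal precisely when $\mathbf y\perp\mathbf y'$. By symmetry, the limiting law of an isolated frame is a uniform orthonormal pair $(\mathbf u,\mathbf v)$ with $\mathbf c_i=s_i\,\mathbf u\times\mathbf v$ and independent fair signs $s_i$. The remaining Boltzmann factors and their $g$-derivatives are continuous on a compact set. The edge integrals therefore converge uniformly in $g$, $T$ and the cell spins, and it suffices to evaluate their limit.

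The nonrandom field on $\mathbf t_\alpha$ is now an odd multiple of $K_2\mathbf c_1$, and the multiple is positive exactly when $s=\pm\alpha$. A spin in a field of size $Th$ has weight $\sinh h/h$. As $K_2\to\infty$, the total logarithmic weight of the detectors is thus

$$\text{const}+\sqrt V g_{e,\pm s}-\tfrac12\sqrt V\sum_\alpha g_{e,\alpha},$$

with an error that tends to zero together with two derivatives. The first and last terms do not depend on $s$, and we drop them.

A tube is a random walk on $O(3)$ with step density proportional to $e^{K_1\operatorname{tr}O/T}$. This density is at most $CK_1^{3/2}$. Since $\operatorname{tr}O\le1$ when $\det O=-1$, a step changes the determinant with probability at most $CK_1^{3/2}e^{-2K_1/T}$.

On $SO(3)$, the normalized character of degree $l\ge1$ at angle $\theta\in[0,\pi]$ is $(2l+1)^{-1}\sum_{|j|\le l}e^{ij\theta}$. Pairing adjacent terms bounds its modulus by $1-c\theta^2$. Hence the nontrivial Fourier eigenvalues of a step conditioned to lie in $SO(3)$ have modulus at most $1-c/K_1$. By Parseval's identity, the density after $\ell$ such steps is uniformly within $CK_1^{3/2}(1-c/K_1)^{\ell-2}$ of one. The $\ell$-step density on $O(3)$ therefore tends uniformly to $2\cdot\mathbf 1\{\det O=1\}$ as $K_1\to\infty$.

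Let $A$ be the matrix of the three cell spins attached to a tube. Absorb the factor $\int e^{K_1\operatorname{tr}(A^{\mathsf T}O)/T}dO$ into $\lambda$. This factor has the symmetries in (a). The weight of the tube is then, with vanishing error, twice the probability that $\det O=s_i$ under the density proportional to $e^{K_1\operatorname{tr}(A^{\mathsf T}O)/T}$. Products of these probabilities define $P_e$ and $P'_e$, which proves (b). For $A$ close to $O(3)$, the sign of $\det A$ has probability close to one. This gives (c).

The readout chiralities are close to $\pm1$ for large $K_3,K_4$, and they give the main term in (d). Any other triple contains either two sites of one tree or an uncoupled spin. The first kind contributes arbitrarily little when $K_4$ is large, because $b$ does not depend on $K_4$. A term of the second kind has mean zero and is orthogonal to all terms not containing that spin. The contribution of these terms is bounded and vanishes in mean square as $L\to\infty$. ∎

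We record what (b) and (c) imply, with $\nabla$ denoting the gradient in $g$. We have $|W_e|\le Cn$, $|\nabla W_e|\le C\sqrt n$ and $\|\nabla^2W_e\|\le Cn$. Replacing a good $S_x$ by another good value with the same $\sigma_x$ changes $W_e$ and $\nabla W_e$ negligibly. If both cells are good, $W_e-X_e(\sigma_x,\sigma_y)$ is negligible with two derivatives.

Given $g$, $\sigma$ and all other cells, the law of $S_x$ is therefore negligibly far from $\lambda(\cdot|\sigma_x)$ in total variation. In particular, given $(g,\sigma)$, the bad cells are dominated by independent sites of negligible density. This stays true if some $W_e$ are deleted or replaced by $X_e$.

The measure conditioned on $(g,\sigma)$ thus satisfies Dobrushin's condition with a negligible constant. Consequently [15], covariances of bounded local functions decay exponentially at a rate larger than one in the distance on $\Lambda$, and

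$$\operatorname{Var}(f|g,\sigma)\le2\sum_x\mathbb E(\operatorname{Var}_xf\,|\,g,\sigma).\tag{2}$$

Here $\operatorname{Var}_x$ is the variance in $S_x$ with $g$, $\sigma$ and the other cells fixed.

We begin with the spin sector and the high-temperature phase.

*Proof of (i).* Given $S$, the spins on different edges are independent, and the mean of any spin depends on at most two cells. Conditioning on $\sigma$ preserves $SO(3)$ invariance, so every spin has conditional mean zero. The correlation given $\sigma$ is therefore a covariance, and it decays exponentially. Now average over $\sigma$. ∎

*Proof of (ii).* For an odd site $x\in\Lambda$, let $\psi_x=\int\lambda(dS_x)\exp\sum_{e\ni x}W_e$. By Lemma 1 this is, up to a factor $1+o(1)$, a convex combination of the $2^{6n}$ numbers

$$2^{-n}\sum_s\exp\sum_{e\ni x}X_e(s,s_e).$$

Each is an average of $2^n$ independent terms in $[0,e^{12\sqrt{nV}}]$, with a common mean that is at least one. For $T\ge30$ we have $24\sqrt{nV}<0.55\,n<n\ln2$. By Hoeffding's inequality, with probability $1-o(1)$ all these numbers lie within $1/n$ of that mean. The independent variables $\delta_x=1-\min\psi_x/\max\psi_x$ therefore have mean $o(1)$.

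Expand $\psi_x=\min\psi_x+(\psi_x-\min\psi_x)$, and call the star of edges at $x$ open in the second term. Given the other stars, it is open with probability at most $\delta_x$. Leave the boundedly many stars containing spins of the two triples unexpanded, and count them as open. The spins of each cluster of open stars can be inverted separately. So the correlation vanishes unless a cluster joins the two triples, and counting paths gives (ii). ∎

We turn to the ordered phase, starting with the energy of one edge. Let $F=\ln Z$ and $\xi_e=g_{e,\pm(\sigma_x,\sigma_y)}$.

**Lemma 2.** *For every edge, $\mathbb E(\xi_e-m\sqrt V)^2=o(n)$.*

*Proof.* Put $H_{\rm eff}(\sigma)=\ln\int e^H\,d\lambda^{\otimes\Lambda}(\cdot|\sigma)$. By Jensen's inequality it lies between the means of $H$ given $\sigma$ under $\lambda^{\otimes\Lambda}$ and under the Gibbs measure. It therefore differs from $\sum_eX_e$ by a negligible multiple of $L^3$.

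Let $f=[F]/3L^3$. For a trial measure, choose the $\sigma_x$ in lexicographic order, each with Boltzmann weight given by the $X_e$ on the edges to its predecessors. Ignore the edges that wrap around the torus, whose mean energy is then zero. At a site with three predecessors this is a REM with $2^n$ states and variance $3V$. Its mean log partition function, minus $n\ln2$, is $3V(m-m^2/2)+o(n)$ [10]. The truncation affects only an event of probability $e^{-cn}$. The remaining sites contribute nonnegative amounts. The variational principle gives

$$f\ge(m-m^2/2)V-o(n).$$

Let $\xi$ be $\xi_e$ at a uniformly chosen edge, and let $3L^3I$ be the mutual information of $\sigma$ and $g$. Then $f=\sqrt V\,\mathbb E\xi-I+o(1)$ and $I\le\frac13n\ln2=\frac12T^2V$. We use the entropy inequality

$$\mathbb E_P\,\phi\le\mathrm{KL}(P\|Q)+\ln\mathbb E_Q\,e^\phi\tag{3}$$

for the law of $g$ given $\sigma$, with $\phi=\frac12(1-1/n)\sum_e\xi_e^2$. It gives $\frac12\mathbb E\xi^2\le I+o(n)$. Hence

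$$\mathbb E\xi^2\le T^2V+o(n),\qquad\sqrt V\,\mathbb E\xi-\tfrac12\mathbb E\xi^2\ge(m-m^2/2)V-o(n).$$

Substitute these in

$$\mathbb E(\xi-m\sqrt V)^2=(1-m)\mathbb E\xi^2-2m\big(\sqrt V\,\mathbb E\xi-\tfrac12\mathbb E\xi^2\big)+m^2V .$$

The terms of order $n$ cancel, both for $m=T$ and for $m=1$. There are only three edges up to translation, so the bound holds for each. ∎

The Peierls argument needs the fluctuations of the free energy in a region to be smaller than a surface term, simultaneously for all regions. We first distribute the entropy over the sites.

Fix a shift $z\in\Lambda$ of the dyadic grid. The *level* of $x$ is the largest $j\le\log_2L$ such that $2^j$ divides some coordinate of $x-z$. Order the sites by decreasing level. Break ties by a fixed order, translated by $z$, in which each dyadic cube is an interval. Put

$$h^z_x=-\ln\rho(S_x\,|\,S_y,\ y<x),$$

and let $h_x$ be its average over $z$. Then $|h_x^z|\le Cn$, the mean $\mathbb Eh_x$ does not depend on $x$, and $H+\sum_xh_x=F$.

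For $D\subset\Lambda$, let $\partial D$ be the set of edges with exactly one end in $D$, and let $p=|\partial D|$. Let $g_D$ be the disorder on the edges with both ends in $D$. Let $H_D$ be the sum of $W_e$ over the edges touching $D$, and let $h(D)=\sum_{x\in D}h_x$. Define

$$U(D)=[F|g_D]-[F]-\mathbb E\big(H_D+h(D)\,\big|\,g,\sigma\big)+\mathbb E\big(H_D+h(D)\big).$$

Note that $U(\emptyset)=U(\Lambda)=0$.

For $o\in\Lambda$, let $\mathcal C_o$ be the family of sets $D\ne\emptyset,\Lambda$ such that some walk from $o$ of at most $100p$ steps traverses all of $\partial D$. It has at most $C^p$ members with a given $p$.

**Lemma 3.** *$\ \mathbb E\max_{D\in\mathcal C_o}|U(D)|/p=o(n)$.*

*Proof. Step 1: concentration.* We use the log-concavity of the disorder given a replica, an idea used for Ising spins in Ref. [7] and in works cited there.

Let $Y(g,S)$ be gauge invariant, with $|\nabla Y|^2\le n\Gamma$ and $\sum_x(\operatorname{osc}_{S_x}Y)^2\le n^2\Gamma$. We claim that

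$$\mathbb P\big(|\mathbb E(Y|g,\sigma)-\mathbb EY|>t\big)\le2e^{-t^2/Cn\Gamma}.\tag{4}$$

By gauge invariance we may fix $\sigma$. The density of $g$ on its cube is then proportional to $\exp(-|g|^2/2+H_{\rm eff}-F)$. Here $F$ is convex, and for any vector $a$,

$$\nabla^2H_{\rm eff}(a,a)=\mathbb E\big(\nabla^2H(a,a)\,|\,g,\sigma\big)+\operatorname{Var}(a\cdot\nabla H\,|\,g,\sigma).$$

Both terms are negligible multiples of $|a|^2$, the second by (2). So the logarithm of the density has Hessian at most $-\frac12$. Under such a density on a convex set, a 1-Lipschitz function deviates from its mean by more than $t$ with probability at most $2e^{-t^2/4}$ [16].

The derivative of $\mathbb E(Y|g,\sigma)$ in the direction $a$ is

$$\mathbb E(a\cdot\nabla Y|g,\sigma)+\operatorname{Cov}(Y,a\cdot\nabla H|g,\sigma).$$

By (2) and the Cauchy–Schwarz inequality, its modulus is at most $C\sqrt{n\Gamma}\,|a|$. This proves (4).

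*Step 2: coarse-graining.* We adapt the method developed for the random-field Ising model [17]. Let $D_k$ be the union of the dyadic cubes of side $2^k$ in which $D$ has a strict majority. Thus $D_0=D$, and the last set $D_{\rm top}$ is $\emptyset$ or $\Lambda$.

Suppose that, for $k\ge k_0$, the increments $Y(D_k)-Y(D_{k+1})$ of a random set function have tails at most $2\exp(-t^2/v|D_k\triangle D_{k+1}|)$. We claim that

$$\mathbb E\max_{D\in\mathcal C_o}\frac{|Y(D_{k_0})-Y(D_{\rm top})|}{p}\le C\sqrt{v\,(k_0+1)\,2^{-k_0}}.\tag{5}$$

We use the isoperimetric inequality in a cube of side $r$: a set filling at most half of the cube has volume at most $Cr$ times its number of boundary edges inside the cube. If a cube of side $2^k$ lies in $D_k\triangle D_{k+1}$, then $D$ and its complement each fill at least $1/16$ of the parent cube. The parent therefore contains at least $c4^k$ edges of $\partial D$. Hence $D_k\triangle D_{k+1}$ has at most $M=\lfloor C_1p4^{-k}\rfloor$ cubes, with $C_1$ an absolute constant.

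Fix $k$ and $M\ge1$. At scale $l\ge k$ there are at most $M_l=\lfloor2M4^{k-l}\rfloor$ such cubes. List them in the order in which the walk meets their parents. Their successive displacements, starting from $o$, have total length at most $CM_l4^l$. This leaves at most $e^{C(l+1)M_l}$ choices. Multiplying over $l$, there are at most $e^{C(k+1)M}$ possible pairs $(D_k,D_{k+1})$.

A union bound over these pairs and over $M$ shows that the maximum of $|Y(D_k)-Y(D_{k+1})|/M$ has mean at most $C\sqrt{v(k+1)8^k}$. Since $M/p\le C_14^{-k}$, summing over $k$ gives (5). The convergence of this sum is where three dimensions are needed.

*Step 3: free energy and energy.* For edge sets $E'\subset E$, the difference $[F|g_E]-[F|g_{E'}]$ has mean zero given $g_{E'}$. It is $C\sqrt{n|E\setminus E'|}$-Lipschitz in the other variables. Comparing two edge sets through their intersection, we see that (5) applies to $[F|g_D]$ with $v=Cn$ and $k_0=0$. By (4), it applies in the same way to $\mathbb E(H_D|g,\sigma)-\mathbb EH_D$. Both terms contribute $O(\sqrt n)$.

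*Step 4: entropy.* Let $h^{z,j}(D)$ be the sum of $h^z_x$ over the sites of $D$ of level $j$. Let $Q$ be a dyadic cube of side $2^k$ with $k\le j$. Let $Q^+\supset Q$ be the dyadic cube of side $\min(2^{j+1},L)$.

The level-$j$ sites of $Q$ are consecutive in the order. The sites of higher level come earlier and separate the different cubes $Q^+$. By the Markov property, $h^{z,j}(Q)$ is a difference of two log partition functions that involve only the edges touching $Q^+$.

Put $w=8^{j-k}$, and take a signed sum of such terms over distinct cubes $Q$ of total volume $\Omega$. It involves at most $Cw\Omega$ edges and sites, each in at most $Cw$ terms. So (4) holds with $\Gamma=Cw^3\Omega$, and (5) applies from scale $k$ upward with $v=Cnw^3$.

It remains to bound the error of replacing $D$ by $D_k$. For $k=0$ there is none. Otherwise it is at most $Cn$ times the number of level-$j$ sites in $D\triangle D_k$. These sites lie on lower faces of the cubes $Q$.

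At most $Cp$ sites of $D\triangle D_k$ lie on those faces. Indeed, the segment crossing $Q$ perpendicularly from such a site either contains an edge of $\partial D$ or lies wholly in $D\triangle D_k$. The isoperimetric inequality bounds the number of segments of the second kind.

Now $D_k$ depends only on $z$ modulo $2^k$. Given this residue, a site has level $j$ for at most a fraction $3\cdot2^{k-j}$ of the shifts. The error, averaged over $z$, is thus at most $Cnp\,2^{k-j}$.

Choose $k=0$ when $2^j\le n^{1/10}$, and $k=j-\lfloor j/20\rfloor$ otherwise. The entropy contributes at most

$$C\sqrt n\sum_{2^j\le n^{1/10}}2^{9j/2}+C\sum_{2^j>n^{1/10}}\Big(\sqrt{n(j+1)}\,2^{-j/4}+n\,2^{-j/20}\Big)\le Cn^{199/200}.$$

Since $D_{\rm top}$ does not depend on $z$ and $U(D_{\rm top})=0$, the lemma follows. ∎

Say that a second replica $\sigma'$ has a *wall* at $D$ if $\sigma'_x\ne\sigma_x$ and $\sigma'_y=\sigma_y$ for every edge $xy\in\partial D$ with $x\in D$. Let $\pi_D(g,\sigma)$ be the Gibbs probability of this event. The next lemma shows that walls have a tension of order $n$.

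**Lemma 4.** *For every $D\ne\emptyset,\Lambda$,*

$$\ln\pi_D\le U(D)-cnp+R_D,\qquad\text{where}\quad\mathbb P(R_D>n^{3/4}p)\le e^{-cn^{1/4}p}.$$

*Proof.* Let $H_{\rm in}$ and $H_{\rm out}$ be the sums of $W_e$ over the edges inside $D$ and inside $D^c$. Let $Z_{\rm out}=\int e^{H_{\rm out}}d\lambda^{\otimes D^c}$. Let $Z^=_{\rm out}$ be the same integral restricted to $\sigma'_y=\sigma_y$ at the outer ends of $\partial D$. Put

$$Z_{\rm in}=\int\exp\Big(H_{\rm in}(S')+\sum_{xy\in\partial D}X_{xy}(\sigma'_x,\sigma_y)\Big)\,d\lambda^{\otimes D}(S'),$$

and let $Z^{\ne}_{\rm in}$ be this integral restricted to $\sigma'_x\ne\sigma_x$ at the inner ends.

The *modified* model has $X_e$ in place of $W_e$ on $\partial D$. Because bad cells are rare, the modification changes the weight of each chirality configuration by a factor between $C^{-p}$ and $C^p$.

*Step 1: reduction to the inside.* Let $B$ be the number of bad cells of $S$ at the ends of $\partial D$. Then

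$$\pi_D\le C^p\,\frac{Z^=_{\rm out}Z^{\ne}_{\rm in}}{Z},\qquad\rho(S_D)\ge\frac{Z^=_{\rm out}}{Z}\,e^{H_D(S)-Cp-CnB}.$$

For the second bound, restrict the integral defining the marginal density $\rho(S_D)$ to $\sigma'_y=\sigma_y$ at the outer ends, and use Jensen's inequality.

Put $\theta^z=\ln\rho(S_D)+\sum_{x\in D}h^z_x$. Integrating the sites outside $D$ in reverse order gives

$$\langle e^{\theta^z}\rangle=\int\rho(S_D)\prod_{x\notin D}\rho(S_x|S_y,\ y<x)\,d\lambda^{\otimes\Lambda}=1 .$$

Combine the two bounds, and average over $z$ and over $S$ given $(g,\sigma)$. The result is

$$\ln\pi_D\le\ln Z^{\ne}_{\rm in}-\mathbb E\big(H_D+h(D)\,|\,g,\sigma\big)+R_1+Cp,\tag{6}$$

where $R_1$ is the average of $\theta^z$. By Jensen's inequality, $\mathbb Ee^{R_1}\le1$.

*Step 2: the second replica gains nothing from the first.* Let $\Psi(g_D)$ be the average of $\ln Z_{\rm in}$ over the a priori disorder on $\partial D$. It does not depend on $\sigma$, because for fixed $\sigma_y$ the values $X_{xy}(\cdot,\sigma_y)$ are independent and identically distributed. Put $R_2=\ln Z^{\ne}_{\rm in}-\Psi$.

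Fix $\sigma$. The variable $R_2$ does not involve the entries $\xi_e$, $e\in\partial D$, and it is increasing in the other entries on $\partial D$. The modified Gibbs probability of $\sigma$ is decreasing in those other entries, since they occur only in its denominator.

By Harris's inequality [18], an increasing and a decreasing function of independent variables are negatively correlated. Apply this, sum over $\sigma$, and use $Z^{\ne}_{\rm in}\le Z_{\rm in}$:

$$\mathbb E\,e^{R_2/\sqrt n}\le C^p\,\big[e^{(\ln Z_{\rm in}-\Psi)/\sqrt n}\big]\le C^pe^{Vp/2n}.\tag{7}$$

The last step is Gaussian concentration, since $\ln Z_{\rm in}$ is $\sqrt{Vp}$-Lipschitz in the disorder on $\partial D$.

*Step 3: comparison with the outside.* The modified partition function is $Z_{\rm out}$ times the average of $Z_{\rm in}$ over boundary values drawn from the Gibbs measure of $H_{\rm out}$. Jensen's inequality gives

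$$\Psi\le[F|g_D]-[\ln Z_{\rm out}]+Cp.\tag{8}$$

*Step 4: the surface gain.* We use an entropy inequality of Shearer's type [19]. The joint law of $(S,g)$ has relative entropy $\mathbb E\ln\rho=-L^3\,\mathbb Eh_x$ with respect to the product of $\lambda^{\otimes\Lambda}$ and the a priori law of $g$.

Reveal the cells in a uniformly random order, and then the $g_e$ in a uniformly random order. The chain rule assigns a mean contribution $\kappa_0$ to each cell and $\kappa_\mu$ to each edge of direction $\mu$, with $\kappa_0+\sum_\mu\kappa_\mu=-\mathbb Eh_x$.

The reference measure is a product, so by convexity each contribution can only decrease when fewer variables are conditioned on. This has two consequences. First, $\kappa_\mu$ is at least the mutual information of $S$ and $g_e$. By (3) with $\phi=\xi_e\,\mathbb E\xi_e$, and by Lemma 2,

$$\kappa_\mu\ge\tfrac12(\mathbb E\xi_e)^2\ge cn .$$

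Second, the relative entropy $\mathcal K$ of $(S_{D^c},g_{D^c})$ is at most the sum of the contributions of its cells and edges. If $\partial D$ has $p_\mu$ edges of direction $\mu$, then $D^c$ contains $|D^c|-p_\mu/2$ edges of that direction. Thus

$$\mathcal K\le-\mathbb Eh(D^c)-\tfrac12\sum_\mu\kappa_\mu p_\mu .$$

Use the law of $S_{D^c}$ given $g_{D^c}$ as a trial measure for $Z_{\rm out}$. This gives

$$[\ln Z_{\rm out}]\ge\mathbb EH_{\rm out}-\mathcal K\ge[F]-\mathbb E\big(H_D+h(D)\big)+cnp.\tag{9}$$

Combining (6), (8) and (9) proves the inequality with $R_D=R_1+R_2+Cp$. The tail bound follows from (7), $\mathbb Ee^{R_1}\le1$ and Markov's inequality. ∎

*Proof of (iii).* By Lemmas 3 and 4 and a union bound, with probability $1-o(1)$ we have $\pi_D\le e^{-cnp}$ for all $D\in\mathcal C_o$. Summing over $D$,

$$\mathbb P(\text{there is a wall at some }D\in\mathcal C_o)=o(1).\tag{10}$$

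Put $\tau_x=\pm1$ if $\sigma'_x=\pm\sigma_x$, and $\tau_x=0$ otherwise. Suppose that $\tau_x=1$ and $\tau_y\ne1$. Remove the connected component of $\{\tau=1\}$ containing $x$, and let $D$ be the component of the rest containing $y$. There is a wall at $D$, and both $D$ and $D^c$ are connected.

We check that $D\in\mathcal C_x\cup\mathcal C_y$. Link two edges of $\partial D$ if they share a plaquette. Each linked component meets every plaquette in an even number of edges, so it is a $\mathbb Z_2$ cocycle. Since $\partial D$ is a minimal cut, no nonempty proper union of components is a coboundary. The first cohomology of the torus has dimension three, so there are at most four components.

If $p\ge L/4$, each component can be joined to $x$ by a path of at most $6p$ steps, and so $D\in\mathcal C_x$. If $p<L/4$, each component fits in a cube of side $p+1<L$ and is therefore a coboundary. There is then only one component, and $D$ or $D^c$ lies in its cube. That cube contains $x$ or $y$, as required.

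Inverting the second replica treats the case $\tau_x=-1$. Thus (10) gives

$$\max_{x,y}\mathbb P(\tau_x\ne\tau_y)=o(1).\tag{11}$$

Next replace $W_e$ by $X_e$ on the six edges at $x$, which changes probabilities negligibly. The law of $(\sigma_x,\sigma'_x)$ becomes invariant under all permutations of $\{\pm1\}^n$ that commute with negation. Given $\tau_x=0$ the pair is then uniform, so

$$\mathbb E(\sigma_x\cdot\sigma'_x/n-\tau_x)^2=o(1).$$

Set $\tau=\tau_o$ for a fixed cell $o$. With (11) and Lemma 1(d), we obtain $\mathbb E|q_\chi/q_*-\tau|^4=o(1)$ for large $L$.

To identify the array, we use the argument of Ghirlanda and Guerra [20] on one edge $e=oy$. Let $\omega^{kl}$ indicate that replicas $k$ and $l$ have the same $\pm(\sigma_o,\sigma_y)$. By (11), $\omega^{kl}=|\tau^{kl}|$ with probability $1-o(1)$.

Replace $W_e$ by $X_e$ on this edge and remove the truncation of $g_e$. This changes the joint law of $g_e$ and any fixed number of replicas by $O(e^{-cn})$, and Lemma 2 remains valid. For a bounded function $\phi$ of the $\omega$'s of $k$ replicas, Gaussian integration by parts gives

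$$\mathbb E\big(\xi_e^{(1)}\phi\big)=\sqrt V\;\mathbb E\Big(\phi\,\Big(\sum_{l=1}^k\omega^{1l}-k\,\omega^{1,k+1}\Big)\Big).$$

By Lemma 2 the left side is $m\sqrt V\,\mathbb E\phi+o(\sqrt n)$. Hence

$$\mathbb E\big(\phi\,\omega^{1,k+1}\big)=\frac1k\,\mathbb E\Big(\phi\,\Big(\sum_{l=1}^k\omega^{1l}-m\Big)\Big)+o(1).$$

The same holds with any replica in place of the first. This is the rule that defines the classes of the one-step array, and by induction on $k$ it determines their law up to $o(1)$. Each replica can be inverted separately, which supplies the independent signs. Taking $n$ large in terms of $\varepsilon$ completes the proof. ∎

The quantities measured in Ref. [2] now follow. For the one-step array,

$$\mathbb E|\tau^{12}|=1-m,\qquad\mathbb E|\tau^{12}\tau^{34}|=\tfrac13(1-m)(3-2m).$$

Fix $T<1$ and put $q=q_\chi/q_*$. Up to errors that tend to zero with $\varepsilon$, uniformly in large $L$,

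$$g_{\rm CG}\simeq\frac{2-3T}{2(1-T)},\qquad[\langle q^2\rangle^2]-[\langle q^2\rangle]^2\simeq\frac{T(1-T)}3,\qquad G\simeq\frac13,$$

and, in the sense of weak convergence,

$$P(q)\simeq T\,\delta(q)+\frac{1-T}2\big(\delta(q-1)+\delta(q+1)\big).$$

The Binder ratio is negative for $2/3<T<1$, and the sample-to-sample variance stays positive as $L\to\infty$. No limit in $\varepsilon$ is needed for RSB itself: one model with small $\varepsilon$ keeps three separated peaks in the thermodynamic limit. The order is glassy, since gauge invariance makes the bond-averaged correlation between any two distinct readouts vanish.

In summary, we have proved that an isotropic nearest-neighbor Heisenberg model on the cubic lattice can pass from a paramagnet to a chiral glass while its spin correlation length stays bounded. The chiral glass is not self-averaging, and its overlaps have the one-step structure to any prescribed accuracy.

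Several questions remain open. For fixed $\varepsilon$ we have not shown that the peaks have zero width. For $1\le T<30$ we know only that the chiral order parameter is small, and we do not exclude SG order below $T=\varepsilon$. We obtain no critical exponents. The side peaks here emerge at a finite overlap, as in the REM, whereas the transition reported in Ref. [2] is continuous. Whether the homogeneous Gaussian model has a separate chiral-glass phase is still undecided.

---

[1] H. Kawamura, Phys. Rev. Lett. **68**, 3785 (1992).

[2] K. Hukushima and H. Kawamura, Phys. Rev. E **61**, R1008 (2000), cond-mat/0001127.

[3] L. W. Lee and A. P. Young, Phys. Rev. Lett. **90**, 227203 (2003); I. Campos *et al.*, cond-mat/0605327; L. A. Fernandez *et al.*, Phys. Rev. B **80**, 024422 (2009).

[4] D. X. Viet and H. Kawamura, arXiv:0904.3699; T. Ogawa, K. Uematsu and H. Kawamura, arXiv:1912.02502.

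[5] Y. R. Pei, arXiv:2609.38220.

[6] S. Franz, G. Parisi and F. Ricci-Tersenghi, arXiv:2612.47081.

[7] P. M. Aronow, P. Lopatto, E. Marinari and G. Parisi, arXiv:2612.47098.

[8] A. Vijay, J. Kim and J. Y. Lee, arXiv:2610.12441.

[9] D. Ruelle, Commun. Math. Phys. **108**, 225 (1987); J. Pitman, *Combinatorial Stochastic Processes* (Springer, 2006), Ch. 3.

[10] B. Derrida, Phys. Rev. B **24**, 2613 (1981); A. Bovier, *Statistical Mechanics of Disordered Systems* (Cambridge, 2006), Ch. 9.

[11] S. Franz, G. Parisi and F. Ricci-Tersenghi, arXiv:0711.4780.

[12] G. De las Cuevas and T. S. Cubitt, Science **351**, 1180 (2016).

[13] J.-Y. Cai, M. Fürer and N. Immerman, Combinatorica **12**, 389 (1992).

[14] See the review by H. Kawamura, arXiv:0907.4218, Sec. 5.3.

[15] H. Föllmer, J. Funct. Anal. **46**, 387 (1982); L. Wu, Ann. Probab. **34**, 1960 (2006).

[16] M. Ledoux, *The Concentration of Measure Phenomenon* (AMS, 2001).

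[17] D. S. Fisher, J. Fröhlich and T. Spencer, J. Stat. Phys. **34**, 863 (1984); J. Ding and Z. Zhuang, Commun. Pure Appl. Math. **77**, 37 (2024).

[18] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).

[19] F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, J. Combin. Theory A **43**, 23 (1986).

[20] S. Ghirlanda and F. Guerra, J. Phys. A **31**, 9149 (1998).
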